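\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sep}{\operatorname{sep}}

\title[Zero Entropy and the Approximate Product Property]
{A short proof that zero entropy is equivalent to unique ergodicity under the approximate product property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that a system with the approximate product property is uniquely ergodic exactly when its topological entropy vanishes. Each implication is a direct count of orbit segments. The proof does not use entropy denseness, the variational principle or any ergodic theorem.
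\end{abstract}

\maketitle

\section{Introduction}

How much does the topological entropy of a system say about its invariant measures? In general it says little about their number. The identity map has zero entropy and many invariant measures, while Hahn and Katznelson \cite{HK} answered a question of Parry by constructing a strictly ergodic system of positive entropy.

The picture changes when orbit segments can be glued together, as with Bowen's specification property \cite{Bowen} and its variants (see the survey \cite{KLO}). One of the weakest variants is the approximate product property of Pfister and Sullivan \cite{PfSu}. It tolerates a small proportion of mistakes in each traced segment, as well as gaps of uncontrolled, though relatively small, length between the segments. Sun proved that this is enough to tie entropy to unique ergodicity.

\begin{theorem}[{\cite[Theorem 1.2]{Sun}}]\label{main}
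If $(X,f)$ has the approximate product property, then $(X,f)$ is uniquely ergodic if and only if $h(f)=0$.
\end{theorem}

The proof in \cite{Sun} is the only one we know of. Both of its halves rest on \cite[Proposition 2.3]{Sun}, which comes from the main construction of \cite{Sunintent}: every invariant measure is approximated by all the invariant measures of some compact invariant set, and this set has small entropy at a prescribed scale. For one implication, four disjoint such sets are used as an alphabet, and a case analysis follows the relative drift of two tracing orbits. For the other, a sequence of such sets is intersected and the variational principle is applied.

We prove Theorem \ref{main} without that proposition and without constructing any subsystem to approximate a measure. The only substantial result we quote is the existence of invariant measures. There are two ideas.

\begin{itemize}
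\item If there are two invariant measures, we trace all $4^N$ words of length $2N$ in two orbit segments with different averages. The gaps cannot be controlled, but averages hardly notice small shifts of time. So it is enough to record one bit about the gaps for every two segments. Some $2^N$ words have the same record, and their tracing points are separated.
\item If there is only one invariant measure, we fix a point $y$ in its support. An orbit that traces a given segment of length $n$ over and over must come close to $y$, so the segment appears, up to a few mistakes, among the first $3n$ iterates of $y$. Thus the whole space has essentially only $2n$ orbit segments of length $n$.
\end{itemize}

Several ingredients have precedents. Tracing binary words is the classical way to get positive entropy from specification \cite[Proposition 21.6]{DGS}. It is used in \cite{Dong} for almost specification, where there are no gaps, and in \cite{Sun} itself. Sorting tracing points by their gaps and counting the possible mistakes are familiar devices (cf.\ \cite{PfSu, Sunintent}). Sun traces a constant sequence in \cite{Sunze} to build an invariant set of small entropy. He also shows there that, in a uniformly rigid system with the gluing orbit property, each orbit is followed by a bounded shift of any other orbit; Lemma \ref{lemone} below is similar in form. What we add is the coarse record of the gaps in Lemma \ref{lemalign}, and the use of one point $y$ in Lemma \ref{lemone} to cover all of $X$.

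The same argument recovers the known results on minimality \cite[Theorem 1.3 and Proposition 2.5]{Sun}, with a linear bound on complexity in the strict case.

\begin{corollary}\label{cormin}
A system with the approximate product property has zero topological entropy if and only if it has exactly one minimal subset. If such a zero-entropy system has the strict approximate product property, then it is minimal, and for each $\ep>0$ its $(n,\ep)$-separated sets have at most $2n$ points for all large $n$.
\end{corollary}

\section{Definitions and Basic Properties}

A \emph{system} $(X,f)$ consists of a nonempty compact metric space $(X,d)$ and a continuous map $f:X\to X$. We write $\NN=\{0,1,2,\dots\}$ and $\ZZ_n=\{0,\dots,n-1\}$. Orbits are forward orbits, and measures are Borel probability measures.

Two points $x,x'$ are \emph{$(n,\ep)$-separated} if $d(f^jx,f^jx')>\ep$ for some $j\in\ZZ_n$. Let $\sep(n,\ep)$ be the largest cardinality of a set of pairwise $(n,\ep)$-separated points. The topological entropy is
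$$h(f)=\sup_{\ep>0}\ \limsup_{n\to\infty}\frac1n\ln\sep(n,\ep).$$

\begin{definition}\label{defapp}
The system has the \emph{approximate product property} if for all $\delta,\ep>0$ there is $M(\delta,\ep)>0$ with the following property. For every integer $n>M(\delta,\ep)$ and every sequence $(x_k)_{k\in\NN}$ in $X$, there are $z\in X$ and integers $0=s_0<s_1<\cdots$ such that, for every $k\in\NN$,
\begin{gather}
n\le s_{k+1}-s_k\le(1+\delta)n,\label{gap}\\
\bigl|\{j\in\ZZ_n: d(f^{s_k+j}z,f^jx_k)>\ep\}\bigr|\le\delta n.\label{trace}
\end{gather}
We then say that $z$ \emph{traces} $(x_k)$ at the times $(s_k)$. The system has the \emph{strict approximate product property} if the sets in \eqref{trace} can moreover be required to be empty.
\end{definition}

\begin{remark}
These are Definitions 2.2 and 2.4 of \cite{Sun}, written in terms of the starting times $s_k$. The first of them has separate constants $\delta_1,\delta_2$ in \eqref{gap} and \eqref{trace}. Taking $\delta=\min\{\delta_1,\delta_2\}$ shows that one constant gives the same property.
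\end{remark}

The Krylov--Bogolyubov theorem \cite[Corollary 6.9.1]{Walters} states that every system has an invariant measure. It has the following well-known consequence.

\begin{lemma}\label{lemy}
In a uniquely ergodic system, some point $y$ lies in the closure of every orbit.
\end{lemma}

\begin{proof}
Take $y$ in the support of the invariant measure $\mu$. Every orbit closure carries an invariant measure, which must be $\mu$. So it contains the support of $\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section, $(X,f)$ has the approximate product property.

\subsection{Sufficiency}\label{secsuff}

Suppose that $\mu_0\ne\mu_1$ are invariant measures. We show that $h(f)>0$.

Choose a continuous function $\varphi:X\to[0,1]$ and $\delta\in(0,1)$ with
$$\int\varphi\,d\mu_1-\int\varphi\,d\mu_0>9\delta.$$
Choose $\ep>0$ so that $d(x,x')\le\ep$ implies $|\varphi(x)-\varphi(x')|\le\delta$. Fix $n>M(\delta,\ep)$ and put
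$$A(x):=\frac1n\sum_{j=0}^{n-1}\varphi(f^jx).$$
Let $p_0$ and $p_1$ be points where $A$ attains its minimum and its maximum. As $\int A\,d\mu_i=\int\varphi\,d\mu_i$ for $i=0,1$, we have
\begin{equation}\label{far}
A(p_1)-A(p_0)>9\delta.
\end{equation}
Two further properties of $A$ are immediate from $0\le\varphi\le1$ and the choice of $\ep$:
\begin{enumerate}
\item[(a)] $|A(x)-A(x')|\le2\delta$ if $d(f^jx,f^jx')>\ep$ for at most $\delta n$ indices $j\in\ZZ_n$;
\item[(b)] $|A(f^sx)-A(f^{s'}x)|\le|s-s'|/n$ for all $x\in X$ and $s,s'\in\NN$.
\end{enumerate}

Let $N\ge1$. For each word $w=w_0\cdots w_{2N-1}\in\{0,1\}^{2N}$, choose a point $z_w$ that traces $(p_{w_0},\dots,p_{w_{2N-1}},p_0,p_0,\dots)$, at times $(s_k(w))$.

\begin{lemma}\label{lemalign}
There is a set $W$ of at least $2^N$ words such that
$$|s_k(w)-s_k(w')|\le3\delta n\quad\text{for all }w,w'\in W\text{ and }k\in\ZZ_{2N}.$$
\end{lemma}

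\begin{proof}
Put
$$b_i(w):=\left\lfloor\frac{s_{2i}(w)-2in}{2\delta n}\right\rfloor\quad\text{for }i\in\ZZ_N.$$
Then $b_0(w)=0$, and $b_{i+1}(w)-b_i(w)\in\{0,1\}$ by \eqref{gap}. So the vector $(b_i(w))_{i\in\ZZ_N}$ takes at most $2^N$ values. There are $4^N$ words, so the vector is constant on some set $W$ of at least $2^N$ words. For $w,w'\in W$ and $i\in\ZZ_N$ we have $|s_{2i}(w)-s_{2i}(w')|\le2\delta n$, and then $|s_{2i+1}(w)-s_{2i+1}(w')|\le3\delta n$ by \eqref{gap}.
\end{proof}

Let $w,w'\in W$ be distinct, say $w_k=0$ and $w'_k=1$. Write $s=s_k(w)$ and $s'=s_k(w')$, and note that $s+n\le 4Nn$ by \eqref{gap}. Suppose that $z_w$ and $z_{w'}$ are not $(4Nn,\ep)$-separated. Then in the list
$$p_0,\qquad f^sz_w,\qquad f^sz_{w'},\qquad f^{s'}z_{w'},\qquad p_1$$
the value of $A$ changes by at most $2\delta$, $2\delta$, $3\delta$ and $2\delta$ in turn. Indeed, the first and last bounds follow from \eqref{trace} and (a), the second from our supposition and (a), and the third from Lemma \ref{lemalign} and (b). Their sum is $9\delta$, contrary to \eqref{far}.

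Hence $\sep(4Nn,\ep)\ge|W|\ge2^N$ for every $N$, and
$$h(f)\ge\frac{\ln2}{4n}>0.$$

\subsection{Necessity}\label{secnec}

Suppose that some point $y$ lies in the closure of every orbit. By Lemma \ref{lemy}, this holds if $(X,f)$ is uniquely ergodic. We show that $h(f)=0$.

Let $\ep>0$, $\delta\in(0,1)$ and $n>M(\delta,\ep)$.

\begin{lemma}\label{lemone}
For every $x\in X$ there is $i\in\ZZ_{2n}$ such that
$$\bigl|\{j\in\ZZ_n: d(f^jx,f^{i+j}y)>2\ep\}\bigr|\le\delta n.$$
\end{lemma}

\begin{proof}
Let $z$ trace the constant sequence $(x,x,\dots)$ at times $(s_k)$. Since $y$ is in the orbit closure of $z$ and $f$ is continuous, there is $t\in\NN$ with
$$d(f^{t+l}z,f^ly)\le\ep\quad\text{for all }l\in\ZZ_{3n}.$$
By \eqref{gap}, some $s_k$ lies in $[t,t+2n)$. For $i:=s_k-t$ we get $d(f^{s_k+j}z,f^{i+j}y)\le\ep$ for all $j\in\ZZ_n$. The lemma now follows from \eqref{trace} and the triangle inequality.
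\end{proof}

Let $E$ be a finite $\ep$-dense subset of $X$, chosen independently of $\delta$ and $n$, and let $q=|E|$. By Lemma \ref{lemone}, each segment $(f^jx)_{j\in\ZZ_n}$ is termwise within $2\ep$ of a sequence obtained from one of the $2n$ segments $(f^{i+j}y)_{j\in\ZZ_n}$ by replacing at most $\delta n$ terms with points of $E$. Two $(n,4\ep)$-separated points cannot share such a sequence. Therefore
$$\sep(n,4\ep)\le2n\sum_{0\le l\le\delta n}\binom nl q^l
\le2n\sum_{l=0}^{n}\binom nl q^l\delta^{\,l-\delta n}
=2n\,\delta^{-\delta n}(1+q\delta)^n.$$
This holds for every $n>M(\delta,\ep)$, so
$$\limsup_{n\to\infty}\frac1n\ln\sep(n,4\ep)\le\delta\ln\frac1\delta+\ln(1+q\delta).$$
The right-hand side tends to $0$ as $\delta\to0$. As $\ep$ is arbitrary, $h(f)=0$. This completes the proof of Theorem \ref{main}.\qed

\section{Examples}

Neither the shift $i$ nor the exceptional indices can be dropped from Lemma \ref{lemone}.

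\begin{example}
Let $f$ be an irrational rotation of the circle. For each $\ep>0$ there is $L$ such that any $L$ consecutive points of an orbit are $\ep$-dense. As $f$ is an isometry, it has the strict approximate product property with $M(\delta,\ep)=L/\delta$. The choice $i=0$ in Lemma \ref{lemone} fails for every $x$ with $d(x,y)>2\ep$.
\end{example}

\begin{example}[cf.\ \cite{Dong}]
Let $X=\{x,y\}$ and $f(x)=f(y)=y$. The fixed point $y$ traces every sequence with at most one mistake per segment, so the system has the approximate product property. If $2\ep<d(x,y)$, then the index $j=0$ is exceptional for $x$, whichever $i$ is chosen.
\end{example}

\section{Minimality and Unique Ergodicity}

\begin{proof}[Proof of Corollary \ref{cormin}]
Every orbit closure contains a minimal set. So if there is only one minimal set, any of its points can serve as $y$ in Subsection \ref{secnec}, and $h(f)=0$. Conversely, two distinct minimal sets are disjoint and carry distinct invariant measures, so Subsection \ref{secsuff} gives $h(f)>0$.

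Now assume that $h(f)=0$ and that the strict approximate product property holds. Let $y$ be a point of the minimal set. The proof of Lemma \ref{lemone} then leaves no exceptional indices: for each $\ep>0$, all large $n$ and every $x\in X$, there is $i\in\ZZ_{2n}$ with
$$d(f^jx,f^{i+j}y)\le2\ep\quad\text{for all }j\in\ZZ_n.$$
Hence $\sep(n,4\ep)\le2n$. Taking $j=0$ shows that the orbit of $y$ is dense, so the minimal set is $X$.
\end{proof}

\end{document}
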